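\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\numberwithin{definition}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[$c_2$ Invariants of Recursive Families by Direct Counting]{$c_2$ Invariants of Recursive Families\\ by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $c_2$ invariant of a graph is read off from the number of zeros of its Kirchhoff polynomial over a finite field. Chorney and Yeats proved that, for a fixed prime, one finite calculation determines it on a whole recursively constructible family.

This paper gives a short proof, by expressing $c_2$ through the number of solutions of Ohm's and Kirchhoff's laws with currents in $\F_q^3$. The proof holds for all prime powers $q$ and needs no relation between the numbers of edges and vertices. We also show, using a single reflection, their result that $c_2^{(2)}$ vanishes for decompleted non-skew toroidal grids.
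\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a graph with a variable $\alpha_e$ for each edge $e$. The case relevant to $\phi^4$ theory is that of a \textbf{decompletion}, the result of deleting one vertex from a connected 4-regular graph.

\begin{definition}
The \textbf{Kirchhoff polynomial} is $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, with $T$ running through the spanning trees of $G$. For a prime power $q$, write $[\Psi_G]_q$ for the number of its zeros in $\F_q^{E(G)}$.
\end{definition}

In his study of Feynman periods, Schnetz \cite{Schnetz2011} showed that $q^2$ divides $[\Psi_G]_q$ when $G$ is connected with at least three vertices. The same is trivially true of a disconnected graph with at least two edges, for which $\Psi_G=0$.

\begin{definition}
For such a graph, the \textbf{$c_2$ invariant at $q$} is
\[c_2^{(q)}(G)=\frac{[\Psi_G]_q}{q^2}\bmod q.\]
\end{definition}

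Chorney and Yeats \cite[Theorem 5.3]{ChorneyYeats2019}, extending work of Yeats on circulants \cite{Yeats2016}, considered recursively constructible families $\{G_n\}$ with $2|V(G_n)|=|E(G_n)|+2$ for large $n$. They proved that for each prime $p$ a finite calculation gives $c_2^{(p)}(G_n)$ for all $n$. Their principal example \cite[Proposition 3.2]{ChorneyYeats2019} is that $c_2^{(2)}=0$ for the decompletions of the following graphs.

\begin{definition}
For $k,m\geq3$, the $k\times m$ \textbf{non-skew toroidal grid} has vertex set $\Z/k\Z\times\Z/m\Z$, with $(i,j)$ adjacent to $(i\pm1,j)$ and $(i,j\pm1)$.
\end{definition}

The proof of their theorem, surveyed in \cite{YeatsPrefix}, has four stages before a recurrence appears. Formulas of Brown and Schnetz \cite{BrownSchnetz2012} express $c_2$ by Dodgson polynomials. The Chevalley--Warning argument turns the resulting point count into a coefficient. The Dodgson polynomials are expanded in spanning forest polynomials. Finally, a case analysis follows products of $2(p-1)$ of these through deletion and contraction. The condition on edges and vertices and the restriction to primes come from the first two stages; see \cite{EsipovaYeats} for the obstacle at prime powers.

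We replace all four stages by one observation. A square matrix over $\F_q$ has exactly one triple of kernel vectors if it is invertible, and a multiple of $q^3$ such triples otherwise. For the usual matrix with determinant $\Psi_G$, being in the kernel is a local condition on the graph, so a transfer matrix counts these triples.

Kernel vectors have been used in this subject before. The closest precedent is that of Brown, Schnetz and Yeats \cite[\S3]{BrownSchnetzYeats2014}, who count pairs of kernel vectors of the cycle matrix to compare $c_2$ with its momentum space version. Crump \cite[\S3.2]{Crump2017} interprets the zeros of $\Psi_G$ through flows. Transfer matrices for recursive families are standard, and Noy and Rib\'o \cite{NoyRibo2004} use them for the Tutte polynomial. Our contribution is to use triples of kernel vectors to bring $c_2$ directly within reach of that method.

\medskip

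We first recall the matrix-tree theorem and derive from it a known formula for $c_2^{(2)}$. Next we apply this formula to toroidal grids. The general theorem comes last, in \S\ref{sec rec}. Its proof uses only equation \eqref{eq det} from the intervening sections, and may be read first.

\section{Graph polynomials}
Orient the edges of $G$ and choose a vertex $o$. Let $D$ be the signed incidence matrix, with $+1$ at heads and $-1$ at tails, and with the row of $o$ deleted. One form of the matrix-tree theorem \cite[\S2.2]{Brown2009} is
\begin{equation}\label{eq det}
\Psi_G=\det K(\alpha),\qquad
K(\alpha)=\begin{bmatrix}\operatorname{diag}(\alpha_e)&D^T\\-D&0\end{bmatrix}.
\end{equation}

The rest of this section is needed only for toroidal grids. Suppose $w$ is a 3-valent vertex of $G$, joined to distinct vertices $a,b,c$ by edges with variables $x,y,z$ respectively. Put $H=G\backslash w$, and give each spanning forest $F$ of $H$ the weight $\prod_{e\in E(H)\setminus F}\alpha_e$.

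\begin{definition}
Let $f=\Psi_H$. Let $f_a$ be the total weight of the spanning forests of $H$ with two trees, one containing $a$ and the other containing $b$ and $c$, and define $f_b,f_c$ likewise. Let $g$ be the total weight of the spanning forests with three trees, each containing one of $a,b,c$.
\end{definition}

These satisfy two standard identities (see \cite[\S3.2]{BrownSchnetz2012}):
\begin{align}
\Psi_G&=f\,(xy+yz+zx)+(f_b+f_c)x+(f_a+f_c)y+(f_a+f_b)z+g,\label{eq star}\\
fg&=f_af_b+f_bf_c+f_cf_a.\label{eq jacobi}
\end{align}
The first sorts the spanning trees of $G$ by their edges at $w$. For the second, let $L$ be the Laplacian of $H$ with edge weights $1/\alpha_e$ and with row and column $c$ deleted. Write $L^{I,J}$ for its minor omitting rows $I$ and columns $J$. By the all minors matrix-tree theorem \cite{Chaiken1982}, multiplying $\det L$, $L^{a,a}$, $L^{b,b}$, $L^{a,b}$, $L^{ab,ab}$ by $\prod_{e\in E(H)}\alpha_e$ gives $f$, $f_a+f_c$, $f_b+f_c$, $\pm f_c$, $g$ respectively. Thus \eqref{eq jacobi} is Jacobi's identity $L^{ab,ab}\det L=L^{a,a}L^{b,b}-(L^{a,b})^2$.

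The next formula appears, for decompletions, in \cite[\S3]{YeatsCompletion}, where it is deduced from \cite{BrownSchnetz2012}. Over $\F_2$ it can be checked directly.

\begin{lemma}\label{lem parity}
With $G$ and $H$ as above, suppose $2|V(G)|=|E(G)|+2$. Then $c_2^{(2)}(G)$ is the parity of the number of partitions $E(H)=T\sqcup F$ in which $T$ is a spanning tree and $F$ is a spanning forest with two trees, neither containing all of $a,b,c$.
\end{lemma}

\begin{proof}
Over $\F_2$, the form $Q(x,y,z)=xy+yz+zx$ vanishes exactly at the four points with at most one nonzero coordinate. Fix $\alpha\in\F_2^{E(H)}$ and count the zeros $(x,y,z)$ of \eqref{eq star}, using \eqref{eq jacobi}. If $f=1$, then $\Psi_G=Q(x+f_a,y+f_b,z+f_c)$ has four zeros. If $f=0$, then $Q(f_a,f_b,f_c)=0$, so at most one of $f_a,f_b,f_c$ is nonzero. When one is, $\Psi_G$ is a nonconstant affine function and has four zeros. When none is, $\Psi_G$ is constant and has zero or eight. With $\phi=f_a+f_b+f_c$, this says
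\[c_2^{(2)}(G)=\sum_{\alpha\in\F_2^{E(H)}}(f+\phi+f\phi)\quad\text{in }\F_2.\]
A monomial sums to $1$ if it involves every variable, and to $0$ otherwise. Let $h=|V(H)|\geq3$. There are $2h-3$ variables, while $f$ and $\phi$ have degrees $h-2$ and $h-1$, so only $f\phi$ contributes. Its term indexed by a tree $T$ and a forest $F$ involves every variable exactly when $T$ and $F$ share no edge. As $|T|+|F|=2h-3$, this means that they partition $E(H)$.
\end{proof}

\section{Non-skew toroidal grids}
The idea of cancelling edge partitions in pairs by a symmetry comes from \cite{Yeats2016,ChorneyYeats2019}. The argument in \cite{ChorneyYeats2019} uses six spanning forest polynomials and two reflections. One reflection is enough if its axis passes through both the deleted vertex and $w$.

\begin{proposition}\label{prop torus}
Every decompletion $G$ of a non-skew toroidal grid has $c_2^{(2)}(G)=0$.
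\end{proposition}

\begin{proof}
After a translation, the deleted vertex is $(0,0)$. Apply Lemma~\ref{lem parity} with $w=(1,0)$, $a=(2,0)$ and $b,c=(1,\pm1)$. The reflection $\sigma(i,j)=(i,-j)$ of $H$ fixes $a$ and swaps $b$ and $c$, so it acts as an involution on the partitions in the lemma. It suffices to show that it fixes none of them. Suppose that it fixes $(T,F)$.

\medskip

\noindent\textbf{Case 1.} $m$ is even. The unique path in $T$ from $a$ to $(0,m/2)$ has fixed ends, so all its vertices are fixed. But the fixed vertices lie in the rows $j=0$ and $j=m/2$, and no edge joins these rows since $m\geq4$.

\medskip

\noindent\textbf{Case 2.} $m$ is odd. Then $\sigma$ reverses each of the $k\geq3$ edges between the rows $j=(m\pm1)/2$. If an invariant tree contains such an edge, then $\sigma$ swaps the two sides of that edge in the tree, so the tree has no fixed vertex and no second reversed edge. Now $T$ and the tree of $F$ through $a$ are invariant and contain the fixed vertex $a$, so they contain none of the $k$ edges. The other tree of $F$ is then also invariant, and contains at most one. This contradicts $E(H)=T\sqcup F$.
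\end{proof}

\section{Tractability of recursive families}\label{sec rec}
The families in question were introduced by Noy and Rib\'o \cite{NoyRibo2004}. They grow one layer at a time, by a fixed rule involving only the initial layer and the last few layers.

\begin{definition}\label{def rec}
Let $\{G_n\}_{n\geq0}$ be graphs with $V(G_n)=W_0\sqcup\dots\sqcup W_n$, where $W_1,W_2,\dots$ are copies of one finite set. The family is \textbf{recursively constructible} if there are integers $n_0\geq r\geq1$ and a labelled graph $M$ such that the following hold for $n>n_0$, with $B_n=W_0\cup W_{n-r}\cup\dots\cup W_n$.
\begin{itemize}
\item $G_n$ arises from $G_{n-1}$ by adding the vertices $W_n$, and adding or deleting edges with both ends in $B_n$.
\item The induced graph $G_n[B_n]$ equals $M$. Here the sets $B_n$ are identified with each other by fixing $W_0$ and shifting the other layers.
\end{itemize}
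\end{definition}

This includes the families of \cite[\S5]{ChorneyYeats2019}, where $n_0=r$ and the deleted edges are further restricted. A family is specified by the finite data $G_0,\dots,G_{n_0}$, $r$ and $M$.

Fix a prime power $q$. We will count the following objects.

\begin{definition}
A \textbf{configuration} on an oriented graph consists of a resistance $\alpha_e\in\F_q$ and a current $j_e\in\F_q^3$ for each edge, and a potential $u_x\in\F_q^3$ for each vertex, subject to Ohm's law
\[\alpha_ej_e=u_x-u_y\quad\text{for each edge $e$ from $x$ to $y$.}\]
The \textbf{net current} $\partial j(x)$ is the total current entering $x$ minus the total leaving it. The configuration is \textbf{balanced} at $x$ if Kirchhoff's law $\partial j(x)=0$ holds. Let $Z(G)$ be the number of configurations on $G$ that are balanced at every vertex.
\end{definition}

Reversing an edge and negating its current shows that $Z(G)$ does not depend on the orientation.

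\begin{lemma}\label{lem Z}
If $G$ has at least three vertices and at least three edges, then
\[Z(G)\equiv-q^5\,c_2^{(q)}(G)\pmod{q^6}.\]
\end{lemma}

\begin{proof}
Fix $\alpha$, and let $\nu$ be the nullity of the matrix $K(\alpha)$ in \eqref{eq det}. Since a constant may be added to all potentials, we can require $u_o=0$ at the cost of a factor $q^3$. Balance at $o$ follows from balance elsewhere, because the net currents sum to zero. The remaining equations say exactly that each of the three coordinates of $(j,u)$ lies in the kernel of $K(\alpha)$. Hence $\alpha$ contributes $q^{3+3\nu}$ to $Z(G)$. This is $q^3$ if $\Psi_G(\alpha)\neq0$, and is divisible by $q^6$ otherwise. Therefore
\[Z(G)\equiv q^3\bigl(q^{|E(G)|}-[\Psi_G]_q\bigr)\equiv-q^3[\Psi_G]_q\pmod{q^6}.\qedhere\]
\end{proof}

\begin{example}
For a triangle, $\Psi=\alpha_1+\alpha_2+\alpha_3$ has $q^2$ zeros, each with $\nu=1$. So $Z=q^3(q^3-q^2)+q^8\equiv-q^5\pmod{q^6}$, in agreement with $c_2^{(q)}=1$.
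\end{example}

\begin{theorem}\label{thm finite}
Let $q$ be a prime power, and let $\{G_n\}$ be a recursively constructible family in which $G_n$ has at least three vertices and three edges for $n>n_0$. One can compute an integer matrix $A$ and integer vectors $\mathbf b,\mathbf z$ such that
\[q^5\,c_2^{(q)}(G_n)\equiv-\mathbf b^TA^{n-n_0}\mathbf z\pmod{q^6}\qquad\text{for all }n>n_0.\]
In particular, $c_2^{(q)}(G_n)$ is eventually periodic in $n$, and a finite calculation determines it for every graph of the family.
\end{theorem}

This contains \cite[Theorem 5.3]{ChorneyYeats2019}, after increasing $n_0$ if necessary. Indeed, three vertices are required for $c_2$ to be defined, and $2|V(G_n)|=|E(G_n)|+2$ then gives at least four edges.

\begin{proof}
For $n\geq n_0$ put $U_n=W_0\cup W_{n-r+1}\cup\dots\cup W_n$, and let $H_n$ be $G_n$ without the edges having both ends in $U_n$. For $n>n_0$, Definition~\ref{def rec} shows that $H_n$ is obtained from $H_{n-1}$ by adding the vertices $W_n$ and the set $P$ of edges of $G_n[B_n]=M$ that meet $W_{n-r}$. Orient $H_{n_0}$ and $M$ once and for all, and give each added edge its orientation in $M$.

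A \emph{state} is a pair $s=(u,d)$ of functions $U_n\to\F_q^3$. By shifting layers, we regard the states as one finite set, independent of $n$. Let $\mathbf z_n(s)$ count the configurations on $H_n$ that are balanced outside $U_n$ and have potentials $u$ and net currents $d$ on $U_n$.

No edge of $P$ meets a vertex outside $B_n=U_{n-1}\cup W_n$. So a configuration counted by $\mathbf z_n$ restricts to one counted by $\mathbf z_{n-1}$. Conversely, take a configuration counted by $\mathbf z_{n-1}(u,d)$. Extending it to one counted by $\mathbf z_n(u',d')$ means choosing a configuration on the graph $(B_n,P)$ whose potentials agree with $u$ on $U_{n-1}$ and with $u'$ on $U_n$, and whose currents satisfy
\[d+\partial j=d'\quad\text{on }B_n.\]
Here $d$ and $d'$ are extended by zero, so this equation includes balance on $W_{n-r}$. The number of such choices depends only on $M$ and the states $s=(u,d)$, $s'=(u',d')$. Calling it $A(s',s)$, we have $\mathbf z_n=A\mathbf z_{n-1}$.

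To recover $G_n$ from $H_n$ we add the edges of $G_n[U_n]$, a fixed subgraph of $M$. Let $\mathbf b(u,d)$ count the configurations on this subgraph with potentials $u$ and net currents $-d$. Then
\[Z(G_n)=\mathbf b^T\mathbf z_n=\mathbf b^TA^{n-n_0}\mathbf z_{n_0},\]
and Lemma~\ref{lem Z} gives the stated congruence with $\mathbf z=\mathbf z_{n_0}$.

The entries of $A$, $\mathbf b$ and $\mathbf z$ are found by finite enumeration. Now compute $\mathbf z,A\mathbf z,A^2\mathbf z,\dots$ modulo $q^6$. There are finitely many possible vectors, so one eventually repeats, and from its first occurrence onwards the sequence is periodic. This gives $c_2^{(q)}(G_n)$ for all $n>n_0$. The finitely many earlier values, where defined, are computed from the definition.
\end{proof}

\section{Conclusion}
The proof of Theorem~\ref{thm finite} shows that the periodicity of $c_2$ along a recursive family is a consequence of the locality of Ohm's and Kirchhoff's laws. Nothing in it is special to the coefficient of $q^2$. With currents and potentials in $\F_q^t$, the proof of Lemma~\ref{lem Z} gives $Z(G)\equiv q^t(q^{|E(G)|}-[\Psi_G]_q)\pmod{q^{2t}}$. Hence $[\Psi_{G_n}]_q$ is eventually periodic modulo every fixed power of $q$.

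The gain is in the simplicity and scope of the proof, and we make no claim of practical efficiency. The matrix $A$ has $q^{6(|W_0|+r|W_1|)}$ rows, which is large even for narrow families. It commutes with the action of $\mathrm{GL}_3(\F_q)$ on states and with translation of the potentials. It would be interesting to know whether these symmetries help to explain the unexpectedly short periods observed in \cite{YeatsPrefix}.

\end{document}
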